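\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\L}{\mathscr L}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\T}{\mathscr T}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\nH}{\nabla_H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

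\begin{document}

\title[Ornstein-Uhlenbeck wave equations]{Sharp speed of propagation and $L^p$-$L^q$ bounds for non-symmetric Ornstein-Uhlenbeck wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ generate an analytic Ornstein-Uhlenbeck semigroup on a Banach space, with noise space $H$, and let $\D$ be the associated Hodge-Dirac operator. We prove that every solution of $u'=i\D u$ in $L^p$ of the invariant measure, $1<p<\infty$, travels with at most unit speed in the metric of $H$. Van Neerven and Portal proved finite speed for $p=2$ and self-adjoint $\L$ with a spectral gap. We remove all three restrictions, with no loss in the speed. We also determine when $L^p$ data have $L^q$ solutions, provided that $\dim H\ge2$ and that $\L$ is self-adjoint or $H$ lies in the Cameron-Martin space. In the non-self-adjoint case the answer involves a Hilbert-Schmidt condition.
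\end{abstract}

\keywords{Ornstein-Uhlenbeck operator, Hodge-Dirac operator, finite speed of propagation, ill-posed Cauchy problem, cosine family}

\maketitle

\section{Introduction}

In this paper we study the speed and the integrability of waves governed by an Ornstein-Uhlenbeck operator, which may be non-symmetric and may act in infinitely many variables. Let $E$ be a Banach space, $H\subseteq E$ the Hilbert space carrying the noise, and $\mu$ the invariant Gaussian measure, with Cameron-Martin space $H_\mu$. When the Ornstein-Uhlenbeck semigroup is analytic, its generator is $\L=-\frac12\nH^*B\nH$ for a bounded operator $B$ on $H$ with $B+B^*=2I$. In first-order form the wave equation reads
\begin{equation}\label{eq:wave}
u'(t)=i\D u(t),\qquad \D=\begin{bmatrix}0&\nH^*B\\ \nH&0\end{bmatrix}.
\end{equation}
Our starting point is the following result of van Neerven and Portal \cite[Theorems 4.1 and 5.4]{NP}.

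\begin{theorem}[van Neerven and Portal]\label{thm:NP}
Let $1<p<\infty$.
\begin{enumerate}[\rm(1)]
\item The operator $i\D$ generates a $C_0$-group on $L^p(E,\mu;\C\oplus H)$ exactly when $p=2$ and $\L$ is self-adjoint.
\item If $\L$ is self-adjoint and $H_\mu$ is densely contained in $H$, this group has speed of propagation at most $\|i_H\|$, where $i_H:H\to E$ is the inclusion.
\end{enumerate}
\end{theorem}

The inclusion $H_\mu\subseteq H$ amounts to a spectral gap for $\L$. Part (2) is proved with the commutator method of McIntosh and Morris \cite{MM}, which needs a group, and by part (1) there is no group in any other case.

Other general approaches also start from a well-posed problem. The equivalence of finite speed with Davies-Gaffney bounds \cite{Sik,CS} concerns self-adjoint operators in $L^2$. Combined with the work of Hino and Ram\'irez \cite{HR}, it gives finite speed in the intrinsic metric for self-adjoint $\L$ and $p=2$, with or without a spectral gap. Hino and Matsuura \cite{HM} extend the heat semigroup asymptotics of \cite{HR} to perturbations by an $H$-valued drift, but the antisymmetric part of our drift need not take values in $H$. The recent theorem of Simo Tekeu and Waurick \cite{SW} treats well-posed systems in $L^2$ on subsets of $\R^d$ with skew-adjoint spatial part. In finite dimensions $B-B^*$ only contributes a locally bounded lower-order term to $\L$, so that classical hyperbolic theory applies. In infinite dimensions the problem can be much worse: in Example \ref{ex} the propagator is unbounded from $L^p$ to $L^q$ for all $1<p,q<\infty$.

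Our main result, Theorem \ref{thm:speed}, is that the speed is nevertheless unaffected. For every analytic Ornstein-Uhlenbeck semigroup and every $1<p<\infty$, all $L^p$-solutions of \eqref{eq:wave} satisfy
\[
\supp u(t)\subseteq\ov{\supp u(0)+t\,\mathbb B_H},\qquad t\ge0,
\]
where $\mathbb B_H$ is the closed unit ball of $H$ and the closure is taken in $E$. This contains Theorem \ref{thm:NP}(2).

Our second result, Theorem \ref{thm:pq}, extends Theorem \ref{thm:NP}(1) to two exponents and a single time. Let $\dim H\ge2$ and $t>0$. If $\cos(t\sqrt{-\L})$ is bounded from $L^p$ to $L^q$, then $q\le2\le p$. For self-adjoint $\L$ this is also sufficient. If $\L$ is not self-adjoint and $H\subseteq H_\mu$, boundedness holds if and only if
\[
q\le2\le p,\qquad p\ne q,\qquad B-B^*:H\to H_\mu\ \text{ is Hilbert-Schmidt}.
\]
For non-self-adjoint $\L$ with $H\not\subseteq H_\mu$ we obtain necessary conditions and sufficient conditions, but no characterisation. For $L^p$-$L^q$ estimates of the heat and Schr\"odinger evolutions of the classical Ornstein-Uhlenbeck operator, see \cite{NP2,Gar}.

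Section \ref{sec:setting} describes the setting. In Section \ref{sec:off} we prove a local off-diagonal bound whose exponent depends neither on $B$ nor on $p$. The two theorems are proved in Sections \ref{sec:speed} and \ref{sec:pq}. The Appendix contains two standard facts on sectorial forms.

\section{Analytic Ornstein-Uhlenbeck semigroups}\label{sec:setting}

Let $E$ be a real Banach space, $H\ne\{0\}$ a real Hilbert space with continuous inclusion $i_H:H\to E$, and $A$ the generator of a $C_0$-semigroup $S$ on $E$. The following two assumptions are in force throughout.

\begin{assumption}
There is a centred Gaussian Radon measure $\mu$ on $E$ with $\int_E\lb x,x^*\rb^2\dd\mu(x)=\int_0^\infty|i_H^*S(s)^*x^*|^2\dd s$ for all $x^*\in E^*$.
\end{assumption}

The measure $\mu$ is invariant for the equation $dU=AU\,dt+i_H\,dW_H$. We denote the transition semigroup by $(e^{t\L})_{t\ge0}$.

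\begin{assumption}
The semigroup $(e^{t\L})_{t\ge0}$ is analytic on $L^2(E,\mu)$.
\end{assumption}

Function spaces are complex, and real Hilbert spaces are complexified when needed. We write $|\cdot|$ for the norms of $H$ and $H_\mu$, $\lb\cdot,\cdot\rb$ for inner products and dualities, and $[\cdot,\cdot]$ for the bilinear extension of a real inner product. The letter $c$ denotes constants which may change from line to line. The support of a function is the complement of the largest open set on which it vanishes almost everywhere; this set exists because $\mu$ is Radon.

On cylindrical functions $f=\Phi(\lb\cdot,x_1^*\rb,\dots,\lb\cdot,x_n^*\rb)$ with $\Phi\in C^1_{\rm b}(\R^n)$, put $\nH f=\sum_j\partial_j\Phi\;i_H^*x_j^*$. We use two results from \cite{GN,MN07}, recalled in \cite[Section 2]{NP}. First, $\nH$ is closable from $L^p(E,\mu)$ to $L^p(E,\mu;H)$ for $1<p<\infty$. The domain and range of the closure are written $\Dom_p(\nH)$ and $\Ran_p(\nH)$. Second, there is a bounded operator $B$ on $H$ with $B+B^*=2I$ such that
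\[
\A:=-2\L=\nH^*B\nH
\]
is associated with the form $\lb B\nH f,\nH g\rb$ on $\Dom_2(\nH)$. We put $C:=B-I=\frac12(B-B^*)$. Then $C^*=-C$ and $\|B\|^2=1+\|C\|^2$, and $\L$ is self-adjoint if and only if $C=0$. The arguments below use no property of $B$ other than $B+B^*=2I$. They therefore apply equally to $\A^*=\nH^*B^*\nH$.

The closed gradient obeys the usual chain and product rules. As a consequence $\nH f=0$ almost everywhere on $\{f=0\}$, and $|\nH(f\vee g)|\le|\nH f|\vee|\nH g|$ for real $f,g$ (cf.\ \cite[Chapter I]{BH}).

\begin{lemma}\label{lem:sup}
Let $f_n\in\Dom_2(\nH)$ be real with $|\nH f_n|\le\ell$, and suppose that $f=\sup_nf_n\in L^2$. Then $f\in\Dom_2(\nH)$ and $|\nH f|\le\ell$.
\end{lemma}

\begin{proof}
The functions $f_1\vee\dots\vee f_n$ converge to $f$ in $L^2$. Their gradients lie in the weakly compact set $\{g\in L^2(E,\mu;H):|g|\le\ell\}$, and the graph of $\nH$ is weakly closed.
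\end{proof}

Let $i_\mu:H_\mu\to E$ be the inclusion, and let $k\mapsto\phi_k$ be the isometry from $H_\mu$ into $L^2$ extending $i_\mu^*x^*\mapsto\lb\cdot,x^*\rb$ (see \cite{Bog}). Since $\nH$ is closable, the map $i_\mu^*x^*\mapsto i_H^*x^*$ is well defined and closable from $H_\mu$ to $H$. Its closure $V$ has dense range, and $\nH\phi_k=Vk$ for $k\in\Dom(V)$. As $H_\mu$ is separable, so is $H$. The relation $V^*e=a$ means $i_He=i_\mu a$. Hence $V^*$ is the identity map on $H\cap H_\mu$, and $V$ is bounded if and only if $H\subseteq H_\mu$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\nH^*(fe)=f\phi_{V^*e}-[\nH f,e],\qquad f\in\Dom_4(\nH),\ e\in\Dom(V^*).
\end{equation}

Let $G=V^*BV$ be the operator on $H_\mu$ associated with the form $\lb BVk,Vk'\rb$, and put $\mathscr E(k)=\exp(\phi_k-\frac12[k,k])$ for complex $k$. By \eqref{eq:ibp},
\begin{equation}\label{eq:Aexp}
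\A\mathscr E(k)=(\phi_{Gk}-[Gk,k])\,\mathscr E(k),\qquad k\in\Dom(G).
\end{equation}
Here $[Gk,k]=[Vk,Vk]$, because $C$ is antisymmetric. Thus $s\mapsto\mathscr E(e^{-sG}k)$ solves $f'=-\A f$. Writing $P_s:=e^{-s\A}$, we recover the second quantisation formula of \cite{CG}:
\begin{equation}\label{eq:second}
P_s\mathscr E(k)=\mathscr E(e^{-sG}k),\qquad s\ge0.
\end{equation}

\section{Local off-diagonal bounds}\label{sec:off}

Fix $2\le r<\infty$ and put $M:=\|B\|\sqrt{r/2}$. For $x_1\in E$, a unit vector $e\in H$ and $\delta,\eta>0$, consider the open set
\begin{equation}\label{eq:O}
O=\big\{x_1+h+y:\ h\in H,\ |h|\le M\delta,\ \lb h,e\rb\le\delta,\ y\in E,\ \|y\|<\eta\big\}.
\end{equation}
It is a neighbourhood of a ball in $H$ from which a cap has been removed at distance $\delta$ from the centre.

\begin{proposition}\label{prop:off}
For every $0<\tau<\delta$ there are an open neighbourhood $N\subseteq O$ of $x_1$ and a constant $c$ such that, for all $s>0$ and all measurable $v$ with $|v|\le\one_N$,
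\[
\|\one_{E\setminus O}P_sv\|_r+\sqrt s\,\|\one_{E\setminus O}\nH P_sv\|_r\le c\,e^{-\tau^2/4s}.
\]
\end{proposition}

We need three lemmas. The first is obtained by the method of Davies and Gaffney \cite{Dav}. It holds for general sets, at the price of a factor $\|B\|$ in the distance.

\begin{lemma}\label{lem:DG}
Let $\psi\in\Dom_2(\nH)$ be real with $|\nH\psi|\le1$, and let $a<b$. Then
\[
\|\one_{\{\psi\ge b\}}P_s\one_{\{\psi\le a\}}\|_{L^2\to L^2}\le\exp\Big(-\frac{(b-a)^2}{4s\|B\|^2}\Big).
\]
\end{lemma}

\begin{proof}
By truncation we may assume that $a\le\psi\le b$. For $f\in L^2$ and $\alpha>0$ put $z=e^{\alpha\psi}P_sf$, $X=\nH z$ and $Y=\alpha z\nH\psi$. Then
\begin{align*}
\tfrac12\tfrac{\rm d}{{\rm d}s}\|z\|_2^2&=-\operatorname{Re}\lb B(X-Y),X+Y\rb\\
&=-\|X-CY\|_2^2+\|Y\|_2^2+\|CY\|_2^2\le\alpha^2\|B\|^2\|z\|_2^2.
\end{align*}
The norm in question is therefore at most $\exp(-\alpha(b-a)+\alpha^2\|B\|^2s)$. Now minimise over $\alpha$.
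\end{proof}

For a fixed pair of half-spaces nothing is lost as $s\downarrow0$.

\begin{lemma}\label{lem:half}
Let $k\in\Dom(V)$ be real with $|Vk|=1$, and let $a<b$. As $s\downarrow0$,
\[
\big\|\one_{\{\phi_k\ge b\}}P_s(\one_{\{\phi_k\le a\}})\big\|_r\le\exp\Big(-\frac{(b-a)^2}{4s}(1+o(1))\Big).
\]
\end{lemma}

\begin{proof}
Put $k(s)=e^{-sG}k$. The operators $P_s$ and their adjoints are positive. By \eqref{eq:second}, for $\alpha>0$ the left-hand side is at most
\[
e^{-\alpha(b-a)}\|e^{\alpha\phi_k}P_se^{-\alpha\phi_k}\|_r=\exp\big(-\alpha(b-a)+\tfrac12\alpha^2\sigma(s)\big),
\]
where $\sigma(s)=r|k(s)-k|^2+|k|^2-|k(s)|^2$. By Lemma \ref{lem:form}, $Vk(s)\to Vk$ as $s\downarrow0$, so
\[
\sigma'(s)=-2r\lb BVk(s),Vk(s)-Vk\rb+2|Vk(s)|^2\longrightarrow2.
\]
Hence $\sigma(s)=2s+o(s)$. Take $\alpha=(b-a)/2s$.
\end{proof}

The third lemma is the pointwise gradient bound of Maas and van Neerven \cite{MN09}, with a general exponent in place of $2$.

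\begin{lemma}\label{lem:grad}
Let $1<a<\infty$ and $s>0$. Then $P_s$ maps $L^a$ boundedly into $\Dom_a(\nH)$, and
\[
|\nH P_sv|\le c_a\,s^{-1/2}(P_s|v|^a)^{1/a},\qquad v\in L^a.
\]
\end{lemma}

\begin{proof}
Let $\Theta=e^{-sG}$ and $R=(I-\Theta^*\Theta)^{1/2}$. Lemma \ref{lem:form} gives
\[
s|V\Theta k|^2\le2c\int_0^s|Ve^{-\sigma G}k|^2\dd\sigma=c|Rk|^2.
\]
Hence $V\Theta=\Lambda R$ for an operator $\Lambda:H_\mu\to H$ with $\|\Lambda\|\le cs^{-1/2}$.

The map $k\mapsto(\Theta k,Rk)$ is isometric. Substituting $\phi_{\Theta k}(x)+\phi_{Rk}(y)$ for each $\phi_k$ therefore preserves joint distributions, and defines a map $v\mapsto\tilde v$ from functions on $(E,\mu)$ to functions on $(E^2,\mu\otimes\mu)$. For $v=e^{i\phi_k}$ and real $e\in H$, \eqref{eq:second} gives
\begin{align*}
P_sv(x)&=\int_E\tilde v(x,y)\dd\mu(y),\\
\lb\nH P_sv(x),e\rb&=\int_E\tilde v(x,y)\phi_{\Lambda^*e}(y)\dd\mu(y).
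\end{align*}
The span of these exponentials is dense in $L^1$ and in $L^a$, so the first identity holds for all $v\in L^1$. Apply H\"older's inequality to the second, with $e$ in a countable dense subset of the unit sphere. This proves the estimate on the span. The general case follows since $P_s$ is bounded on $L^1$ and $L^a$ and $\nH$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:off}]
Choose $\eps>0$ with $\delta-4\eps>\tau$. Choose $x^*\in E^*$ with $|i_H^*x^*|=1$ and $M\delta|i_H^*x^*-e|\le\eps$, and then $\beta>0$ with $M\delta/\beta\le\eta$ and $M\delta\|x^*\|/\beta\le\eps$. Define
\[
\psi(x)=\inf_{h\in H}\big(|h|+\beta\|x-x_1-h\|\big),\qquad l(x)=\lb x-x_1,x^*\rb.
\]
The function $\psi(x_1+\cdot)$ is a continuous seminorm on $E$, dominated by $|\cdot|$ on $H$. The measure $\mu$ is carried by a separable subspace. By the Hahn-Banach theorem, $\psi$ is therefore almost everywhere the supremum of countably many functions $\lb\cdot-x_1,x_n^*\rb$ with $|i_H^*x_n^*|\le1$. By Lemma \ref{lem:sup}, $\psi\in\Dom_2(\nH)$ and $|\nH\psi|\le1$.

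If $\psi(x)<M\delta$, then $x=x_1+h+y$ with $|h|<M\delta$ and $\|y\|<M\delta/\beta$. If also $x\notin O$, then $\lb h,e\rb>\delta$, and so $l(x)\ge\delta-2\eps$. Thus
\[
E\setminus O\subseteq\{\psi\ge M\delta\}\cup\{l\ge\delta-2\eps\}.
\]
Let $N=O\cap\{\psi<M\eps\}\cap\{l<\eps\}$. Since $0\le P_s\one_N\le1$, Lemma \ref{lem:DG} and the choice of $M$ give
\[
\|\one_{\{\psi\ge M\delta\}}P_s\one_N\|_r\le\|\one_{\{\psi\ge M\delta\}}P_s\one_N\|_2^{2/r}\le e^{-(\delta-\eps)^2/4s}.
\]
On $\{l\ge\delta-2\eps\}$ we use Lemma \ref{lem:half} with $k=i_\mu^*x^*$ and $b-a=\delta-3\eps$. Together these yield
\[
\|\one_{E\setminus O}P_s\one_N\|_r\le c\,e^{-(\delta-4\eps)^2/4s}
\]
for small $s$, and then for all $s>0$ after increasing $c$. This bounds the first term. For the second, take $a=(\delta-4\eps)^2/\tau^2>1$ in Lemma \ref{lem:grad}. By Jensen's inequality,
\[
\sqrt s\,\|\one_{E\setminus O}\nH P_sv\|_r\le c_a\|\one_{E\setminus O}P_s\one_N\|_r^{1/a}\le c\,e^{-\tau^2/4s}.\qedhere
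\]
\end{proof}

\section{Unit speed of propagation}\label{sec:speed}

In $L^p$, $1<p<\infty$, we understand $\nH^*$ as the adjoint of the gradient in $L^{p'}$. The operator $\D$ is then closed on $L^p(E,\mu;\C\oplus H)$, with domain consisting of the pairs $(f,g)$ such that $f\in\Dom_p(\nH)$ and $Bg\in\Dom_p(\nH^*)$.

\begin{definition}
An \emph{$L^p$-solution} on $[0,t_0]$ is a continuous function $u:[0,t_0]\to L^p(E,\mu;\C\oplus H)$ such that, for all $t\in[0,t_0]$, the integral $\int_0^tu(s)\dd s$ lies in the domain of $\D$ and
\[
u(t)=u(0)+i\D\int_0^tu(s)\dd s.
\]
\end{definition}

This is the usual notion of mild solution. If $i\D$ generates a $C_0$-group, all its orbits are solutions. An $L^p$-solution is an $L^q$-solution for $1<q\le p$. We consider only positive times, since $(f(t),g(t))\mapsto(f(-t),-g(-t))$ preserves the equation.

\begin{theorem}\label{thm:speed}
Let $1<p<\infty$ and let $u$ be an $L^p$-solution on $[0,t_0]$. Then
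\[
\supp u(t)\subseteq\ov{\supp u(0)+t\,\mathbb B_H},\qquad0\le t\le t_0.
\]
In particular, $u$ is determined by $u(0)$, and its speed of propagation in the norm of $E$ is at most $\|i_H\|$.
\end{theorem}

The proof has a local step and a geometric step. The local step uses the finite Laplace transform, as in Lyubich's uniqueness theorem (see \cite[Section 4.1]{Paz}). For well-posed problems, the passage from off-diagonal resolvent bounds to finite speed by the Laplace transform also occurs in \cite{SW}. The geometric step is a sweeping argument in the spirit of Holmgren and John. A local Holmgren theorem for classical solutions in infinitely many variables can be found in \cite{YZ}.

We may assume that $p\le2$, and we take $r=p'$ in Section \ref{sec:off}.

\begin{lemma}\label{lem:local}
Let $O$ be as in \eqref{eq:O}, let $0<\tau<\delta$, and let $u$ be an $L^p$-solution on $[0,\tau]$ with $u(0)=0$ on $O$. Then $u(\tau)$ vanishes on a neighbourhood of $x_1$.
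\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:off} to the adjoint semigroup $P_s^*$, and let $N$ be the resulting neighbourhood. For $|v|\le\one_N$ and $\lambda\ge1$ put
\[
\varphi=(\lambda^2+\A^*)^{-1}v=\int_0^\infty e^{-\lambda^2s}P_s^*v\dd s.
\]
By Lemma \ref{lem:grad} the integral converges in $\Dom_r(\nH)$. Since $\lambda^2s+\tau^2/4s\ge s+(\lambda-1)\tau$, we have, with $c$ independent of $\lambda$,
\begin{equation}\label{eq:phi}
\|\varphi\|_r+\|\nH\varphi\|_r\le c,\qquad
\|\one_{E\setminus O}\varphi\|_r+\|\one_{E\setminus O}\nH\varphi\|_r\le ce^{-\lambda\tau}.
\end{equation}
Moreover,
\begin{equation}\label{eq:dual}
\lb F,v\rb=\lambda^2\lb F,\varphi\rb+\lb B\nH F,\nH\varphi\rb
\end{equation}
for cylindrical $F$, and hence for all $F\in\Dom_p(\nH)$.

Let $(F,\Gamma)=\int_0^\tau e^{-\lambda t}u(t)\dd t$. The primitive of $u$ is continuous in the graph norm of $\D$. Integration by parts thus shows that $(F,\Gamma)$ lies in the domain of $\D$ and that
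\[
(\lambda-i\D)(F,\Gamma)=u(0)-e^{-\lambda\tau}u(\tau)=:(f,g).
\]
In components, $\lambda F-i\nH^*B\Gamma=f$ and $\lambda\Gamma=g+i\nH F$. Eliminating $\Gamma$ and using \eqref{eq:dual}, we find
\[
\lb F,v\rb=\lambda\lb f,\varphi\rb+i\lb Bg,\nH\varphi\rb.
\]
Write $u=(u_1,u_2)$. As $u(0)$ vanishes on $O$, \eqref{eq:phi} gives
\[
\Big|\int_0^\tau e^{-\lambda t}\lb u_1(t),v\rb\dd t\Big|\le c\lambda e^{-\lambda\tau},\qquad\lambda\ge1.
\]
For each $\tau'\in(0,\tau)$ it follows that $\int_0^{\tau'}e^{\lambda s}\lb u_1(\tau'-s),v\rb\dd s$ is bounded for $\lambda\ge1$. A continuous function $\chi$ on $[0,\tau']$ with $\sup_{n\ge1}|\int_0^{\tau'}e^{ns}\chi(s)\dd s|<\infty$ is zero \cite[Lemma 4.1.1]{Paz}. Hence $u_1(t)=0$ on $N$ for $0\le t\le\tau$. By locality of the gradient, $u_2(\tau)=u_2(0)+i\nH\int_0^\tau u_1(t)\dd t$ vanishes on $N$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
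Let $K=\supp u(0)$, $0<t\le t_0$ and $x_0\notin\ov{K+t\mathbb B_H}$. Define the open sets
\[
U(\rho)=\{x_0+h+y:\ h\in H,\ |h|\le\rho,\ y\in E,\ \|y\|<\eta_0\},
\]
and choose $\eta_0,\gamma>0$ so small that $U(t+2\gamma)\cap K=\emptyset$. For an integer $n\ge1$ put
\[
\tau=\frac tn,\qquad\delta=\frac{t+\gamma/2}n,\qquad\rho_j=t+2\gamma-j\,\frac{t+\gamma}n\quad(0\le j\le n).
\]
Fix $n$ so large that $M^2\delta^2\le\gamma^2/n$. Since $\rho_j\ge\gamma$ and $\rho_{j-1}=\rho_j+\delta+\gamma/2n$, we have
\begin{equation}\label{eq:radii}
\rho_j^2+2\rho_j\delta+M^2\delta^2\le\rho_{j-1}^2.
\end{equation}

We show by induction that $u(j\tau)=0$ on $U(\rho_j)$. This is true for $j=0$. Suppose it is true for $j-1$, and let $x_1=x_0+h_1+y_1$ with $|h_1|\le\rho_j$ and $\|y_1\|<\eta_0$. Write $h_1=|h_1|e$ with $|e|=1$. If $|h|\le M\delta$ and $\lb h,e\rb\le\delta$, then $|h_1+h|\le\rho_{j-1}$ by \eqref{eq:radii}. The set \eqref{eq:O}, with $\eta=\eta_0-\|y_1\|$, is therefore contained in $U(\rho_{j-1})$. By Lemma \ref{lem:local}, applied to $u((j-1)\tau+\cdot)$, the function $u(j\tau)$ vanishes near $x_1$. This completes the induction.

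Taking $j=n$ gives $x_0\notin\supp u(t)$. Uniqueness is the case $K=\emptyset$.
\end{proof}

The optimality of the ball $\mathbb B_H$ is discussed in Remark \ref{rem:sharp}.

\section{The wave propagator from $L^p$ to $L^q$}\label{sec:pq}

Since $\L$ need not generate a cosine family, we first define the cosine on a dense subspace. Let $H_0$ be the space of real $k\in\bigcap_n\Dom(G^n)$ for which $k(z):=\sum_n(-z)^nG^nk/n!$ is entire. By Lemma \ref{lem:entire} it is a core for $V$. Hence the algebra
\[
\T:=\operatorname{span}\{e^{i\phi_k}:k\in H_0\}
\]
is dense in $L^r$ for all $1\le r<\infty$. For $k\in H_0$ the function
\begin{equation}\label{eq:Fk}
F_k(z):=e^{-|k|^2/2}\mathscr E(ik(z))=\exp\Big(i\phi_{k(z)}-\int_0^z[Vk(\zeta),Vk(\zeta)]\dd\zeta\Big)
\end{equation}
is entire with values in each $L^r$, and $F_k'=-\A F_k$ by \eqref{eq:Aexp}. As $\A$ is closed, $F_k^{(n)}(0)=(-\A)^ne^{i\phi_k}$. We may thus define
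\[
W(t)f:=\cos(t\sqrt{-2\L})f:=\sum_{n\ge0}\frac{t^{2n}}{(2n)!}(-\A)^nf,\qquad f\in\T,
\]
with convergence in each $L^r$.

\begin{theorem}\label{thm:pq}
Let $\dim H\ge2$ and $1<p,q<\infty$. If $\L$ is self-adjoint or $H\subseteq H_\mu$, the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item for all $t_0>0$, every $u_0\in L^p(E,\mu)\oplus\ov{\Ran_p(\nH)}$ is the initial value of an $L^q$-solution on $[0,t_0]$;
\item for all $t>0$, $W(t)$ extends to a bounded operator from $L^p$ to $L^q$;
\item for some $t>0$, $W(t)$ extends to a bounded operator from $L^p$ to $L^q$;
\item $q\le2\le p$, and either $\L$ is self-adjoint, or $p\ne q$ and $B-B^*$ is Hilbert-Schmidt from $H$ to $H_\mu$.
\end{enumerate}
Without either hypothesis, {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}, and {\rm(iii)} implies $q\le2\le p$, with $p=q$ only if $\L$ is self-adjoint.
\end{theorem}

For necessity we test $W(t)$ on rapidly oscillating functions, as in Lax's geometric optics \cite{Lax}. We then treat many directions at once through a square function, a device known from Fefferman's work on the ball multiplier \cite{Fef}. For sufficiency we use Ovsyannikov's iteration in a scale of spaces \cite{Ovs}.

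Fix $t>0$. Let $\Sigma=\{h\in H_0:|Vh|=1\}$, and for $h\in\Sigma$ put
\[
w_h=\exp\Big(-\frac t2\phi_{Gh}-\frac{t^2}4\lb Vh,VGh\rb\Big).
\]

\begin{lemma}\label{lem:optics}
Let $h\in\Sigma$, $f\in\T$ and $\sigma\in\{1,i\}$. As $\lambda\to\infty$ subject to $e^{it\lambda}=\sigma$, the functions $e^{-i\lambda\phi_h}W(t)(e^{i\lambda\phi_h}f)$ converge in each $L^r$, $r<\infty$, to a limit $S_\sigma f$. The operator $T_h:=S_1-iS_i$ satisfies
\begin{equation}\label{eq:Th}
T_he^{i\phi_k}=w_h\,e^{it\lb Vh,Vk\rb}e^{i\phi_k},\qquad k\in H_0.
\end{equation}
\end{lemma}

\begin{proof}
We may take $f=e^{i\phi_k}$. Define entire $L^r$-valued functions $\Phi_\lambda$ by
\[
F_{\lambda h+k}(z)=e^{i\lambda\phi_h}e^{-\lambda^2z}\Phi_\lambda(\lambda z).
\]
In the graph norm of $V$ we have $\lambda h(z/\lambda)+k(z/\lambda)=\lambda h+k-zGh+O(1/\lambda)$, locally uniformly in $z$. By \eqref{eq:Fk}, $\Phi_\lambda$ converges locally uniformly in $L^r$ to
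\[
\Phi(z)=\exp\big(i\phi_k-iz\phi_{Gh}-2z\lb Vh,Vk\rb+z^2\lb Vh,VGh\rb\big).
\]

Expand $\cos(t\sqrt{\lambda^2-\lambda\zeta})=\sum_mc_m(\lambda)\zeta^m$. Then
\begin{equation}\label{eq:series}
\begin{aligned}
e^{-i\lambda\phi_h}W(t)(e^{i\lambda\phi_h}f)&=\sum_n\frac{t^{2n}}{(2n)!}\big((\lambda\partial_z-\lambda^2)^n\Phi_\lambda\big)(0)\\
&=\sum_mc_m(\lambda)\Phi_\lambda^{(m)}(0).
\end{aligned}
\end{equation}
The double series converges absolutely, since $\Phi_\lambda$ is entire and the majorant $\zeta\mapsto\cosh(t\sqrt{\lambda^2+\lambda\zeta})$ is of exponential type.

Let $\nu$ be a square root of $\lambda^2-\lambda\zeta$ with $\operatorname{Re}\nu\ge0$. Then $\nu-\lambda=-\lambda\zeta/(\nu+\lambda)$. Hence $|\nu-\lambda|\le|\zeta|$, and $\nu-\lambda\to-\zeta/2$ as $\lambda\to\infty$. The inequality gives $|\cos t\nu|\le e^{t|\zeta|}$, so $|c_m(\lambda)|\le(3t)^m/m!$ by Cauchy's estimates. The limit gives
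\[
\cos t\nu\longrightarrow\tfrac12\big(\sigma e^{-it\zeta/2}+\bar\sigma e^{it\zeta/2}\big)
\]
locally uniformly in $\zeta$. By Cauchy's estimates for $\Phi_\lambda$ on the circle $|z|=6t$, we may pass to the limit termwise in \eqref{eq:series}. We obtain $S_\sigma f=\frac12(\sigma\Phi(-it/2)+\bar\sigma\Phi(it/2))$. Hence $T_hf=\Phi(-it/2)$, which is \eqref{eq:Th}.
\end{proof}

\begin{lemma}\label{lem:square}
Suppose that $W(t)$ is bounded from $L^p$ to $L^q$. Then $Vh\in H_\mu$ for every $h\in\Sigma$, and $T_h$ extends to a bounded operator from $L^p$ to $L^q$, given by $T_hf=w_hf(\cdot+tVh)$. For all finite families $h_j\in\Sigma$ and $f_j\in L^p$,
\begin{equation}\label{eq:square}
\Big\|\Big(\sum_j|T_{h_j}f_j|^2\Big)^{1/2}\Big\|_q\le c\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p,
\end{equation}
where $c$ depends only on $p$, $q$ and the norm of $W(t)$.
\end{lemma}

\begin{proof}
By the Kahane-Khintchine inequalities, \eqref{eq:square} holds with each $T_{h_j}$ replaced by $W(t)$. Apply this to $e^{i\lambda\phi_{h_j}}f_j$ with $f_j\in\T$, and use Lemma \ref{lem:optics}. This proves \eqref{eq:square} on $\T$, and by density on $L^p$.

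Suppose that $Vh\notin\Dom(V^*)$. Since $H_0$ is a core for $V$, there are $k_n\in H_0$ with $|k_n|\to0$ and $t\lb Vh,Vk_n\rb=\pi$. Then $e^{i\phi_{k_n}}\to\one$ in $L^p$, whereas $T_he^{i\phi_{k_n}}\to-w_h\ne T_h\one$. This is a contradiction, so $Vh\in H_\mu$. Consequently $\phi_k(\cdot+tVh)=\phi_k+t\lb Vh,Vk\rb$ almost everywhere, and \eqref{eq:Th} gives the formula for $T_h$ on $\T$. It extends to $L^p$ because translation by $tVh$ preserves null sets.
\end{proof}

\begin{proposition}\label{prop:exist}
Suppose that $V^*C:H\to H_\mu$ is Hilbert-Schmidt and that $VV^*C$ is a bounded operator on $H$. If $1<q\le2\le p<\infty$ and $p\ne q$, then assertion {\rm(i)} of Theorem \ref{thm:pq} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: the antisymmetric drift.} For an orthonormal basis $(e_n)$ of $H$, the series $b=\sum_n\phi_{V^*Ce_n}e_n$ defines an $H$-valued Gaussian variable with $\lb b,e\rb=\phi_{V^*Ce}$ for real $e$. Its norm $\rho=|b|$ has all exponential moments by Fernique's theorem. It is the supremum of $\phi_{V^*Ce}$ over countably many unit vectors $e$, so Lemma \ref{lem:sup} gives $|\nH\rho|\le\ell:=\|VV^*C\|$.

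For smooth cylindrical $f$, \eqref{eq:ibp} gives $\nH^*C\nH f=\lb\nH f,b\rb$, because the second derivatives cancel by antisymmetry. Testing against cylindrical functions and taking limits, we deduce that
\begin{equation}\label{eq:drift}
\nH^*Cg=\lb g,b\rb\qquad\text{whenever }g\in\ov{\Ran_2(\nH)}\text{ and }\lb g,b\rb\in L^2.
\end{equation}
Here $\lb g,b\rb$ is the pointwise inner product. Put $\mathscr M(f,g)=(\lb g,b\rb,0)$.

\emph{Step 2: weighted bounds.} Let $\D_0$ be the self-adjoint operator obtained from $\D$ in $L^2$ by replacing $B$ with $I$. For $\sigma\in\R$ put $\|u\|_{(\sigma)}=\|e^{\sigma\rho}u\|_2$. If $\psi=\sigma\min(\rho,n)$, multiplication by $e^{\pm\psi}$ preserves the domain of $\D_0$, and
\[
(e^\psi\D_0e^{-\psi}-\D_0)(f,g)=(\lb g,\nH\psi\rb,-f\nH\psi).
\]
This operator has norm at most $\ell|\sigma|$. Apply the bounded perturbation theorem and let $n\to\infty$. This gives the first of the estimates
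\begin{equation}\label{eq:scale}
\|e^{is\D_0}u\|_{(\sigma)}\le e^{\ell|\sigma s|}\|u\|_{(\sigma)},\qquad
\|\mathscr Mu\|_{(\sigma-\eps)}\le\frac1{\mathrm e\,\eps}\|u\|_{(\sigma)}\quad(\eps>0).
\end{equation}
The second follows from $\rho e^{-\eps\rho}\le1/(\mathrm e\,\eps)$.

\emph{Step 3: iteration.} Let $u_0=(f_1,\nH f_2)$ with $f_1,f_2$ cylindrical, and define
\[
u^0(s)=e^{is\D_0}u_0,\qquad u^{n+1}(s)=i\int_0^se^{i(s-s')\D_0}\mathscr Mu^n(s')\dd s'.
\]
These functions are continuous in all the norms $\|\cdot\|_{(\sigma)}$, by \eqref{eq:scale} and the inequality $\|u\|_{(\sigma)}^2\le\|u\|_{(0)}\|u\|_{(2\sigma)}$. They take values in $L^2\oplus\ov{\Ran_2(\nH)}$, because this space contains the values of $\mathscr M$ and its orthogonal complement lies in the kernel of $\D_0$. For $0\le s\le t_0$, use \eqref{eq:scale} with $\eps=2t_0/n$ at each of the $n$ occurrences of $\mathscr M$:
\[
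\|u^n(s)\|_{(\sigma-2t_0)}\le e^{\ell(|\sigma|+2t_0)t_0}\frac{t_0^n}{n!}\Big(\frac n{2\mathrm e\,t_0}\Big)^n\|u_0\|_{(\sigma)}\le c\,2^{-n}\|u_0\|_{(\sigma)}.
\]
Thus $u=\sum_nu^n$ converges uniformly on $[0,t_0]$ in each of these norms, and it is a mild solution of $u'=i\D_0u+i\mathscr Mu$. By \eqref{eq:drift}, applied to the second component of $\int_0^su$, it is an $L^2$-solution.

Take $\sigma=2t_0$ if $p>2$, and $\sigma=0$ if $p=2>q$. H\"older's inequality then gives $\sup_{s\le t_0}\|u(s)\|_q\le c\|u_0\|_p$. The data considered are dense in $L^p\oplus\ov{\Ran_p(\nH)}$, and $\D$ is closed in $L^q$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
(iv)$\Rightarrow$(i): For self-adjoint $\L$ use Stone's theorem. Otherwise $V$ is bounded and Proposition \ref{prop:exist} applies.

\smallskip
(i)$\Rightarrow$(ii)$\Rightarrow$(iii): Solutions are unique by Theorem \ref{thm:speed}. The closed graph theorem therefore gives $\sup_{s\le t}\|u(s)\|_q\le c\|u_0\|_p$. For $f\in\T$, termwise differentiation shows that $s\mapsto(W(s)f,\,i\nH\int_0^sW(s')f\dd s')$ is an $L^2$-solution with initial value $(f,0)$. By uniqueness in $L^{\min(q,2)}$ it is the solution given by (i). This proves (ii), and (iii) follows.

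\smallskip
(iii)$\Rightarrow$(iv): We use Lemma \ref{lem:square} in three steps. Only the last uses the inclusion $H\subseteq H_\mu$.

\emph{Step 1: $q\le2\le p$.} Choose a two-dimensional subspace $Y\subseteq H_0$ on which $V$ is injective. Since $Y\cap\Sigma$ is compact, $w:=\inf_{h\in Y\cap\Sigma}w_h>0$ almost everywhere; here we use versions of $\phi_{Gh}$ which are linear in $h\in Y$. Fix $k\in Y\cap\Sigma$ and $n\ge1$. For $1\le j\le n$ choose $h_j\in Y\cap\Sigma$ with $\lb Vh_j,Vk\rb=j/n$. For $m\in\mathbb Z$ let $f_m$ be the indicator function of
\[
\big\{\phi_k/t\in[\tfrac mn,\tfrac{m+1}n)+\mathbb Z\big\}.
\]
Then $T_{h_j}f_{m+j}=w_{h_j}f_m$ and $\sum_{j=1}^nf_{m+j}^2=1$. By \eqref{eq:square}, $n^{q/2}\int_Ew^qf_m\dd\mu\le c$. Summing over $1\le m\le n$ gives $n^{q/2}\int_Ew^q\dd\mu\le cn$. As $n$ is arbitrary, $q\le2$.

Let $W_*(t)$ and $\T_*$ be the objects associated with $B^*$. The power series show that $\lb W(t)f,g\rb=\lb f,W_*(t)g\rb$ for $f\in\T$ and $g\in\T_*$. Thus $W_*(t)$ is bounded from $L^{q'}$ to $L^{p'}$, and so $p'\le2$.

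\emph{Step 2: if $p=q=2$, then $C=0$.} For $h\in\Sigma$ the Cameron-Martin formula gives, with a constant $c_h>0$,
\[
\|T_hf\|_2^2=c_h\int_E|f|^2\exp(t\phi_{V^*Vh-Gh})\dd\mu.
\]
The weight must be bounded, so $Gh=V^*Vh$. Hence $\lb CVh,Vk\rb=0$ for all $h,k\in H_0$. Since $VH_0$ is dense in $H$, we get $C=0$.

\emph{Step 3: if $V$ is bounded, then $CV$ is Hilbert-Schmidt.} In this case $H_0=H_\mu$. Let $Y\subseteq H_\mu$ be finite-dimensional. Choose an orthonormal basis of $Y$ whose images under $V$ are orthogonal, and discard the vectors annihilated by $V$. We are left with $k_1,\dots,k_n$ and the orthonormal vectors $e_j=Vk_j/|Vk_j|$.

Fix $J\subseteq\{1,\dots,n\}$. Let $\Pi_J$ be the orthogonal projection onto $H_J=\operatorname{span}\{e_j:j\in J\}$, let $\mathscr F$ be the $\sigma$-algebra generated by $\{\phi_{k_m}:m\notin J\}$, and put
\[
Z=\sum_{m\notin J}\phi_{k_m}\Pi_JCVk_m.
\]
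Each unit vector $e\in H_J$ equals $Vh$ for some $h\in Y\cap\Sigma$. For $m\notin J$ we have $\lb Vh,Vk_m\rb=0$ and $\lb Gh,k_m\rb=-\lb e,CVk_m\rb$. The first identity shows that $T_hf=w_hf$ for $\mathscr F$-measurable $f$. The second shows that $\E(\phi_{Gh}|\mathscr F)=-\lb e,Z\rb$, where $\E$ is expectation with respect to $\mu$. Also $|\lb Vh,VGh\rb|=|\lb V^*e,V^*Be\rb|\le\|V\|^2\|B\|$. Jensen's inequality therefore yields
\[
\E(w_h^q|\mathscr F)\ge\exp\Big(\frac{qt}2\lb e,Z\rb-\frac{qt^2}4\|V\|^2\|B\|\Big).
\]

Given finitely many unit vectors $e\in H_J$, partition $E$ into $\mathscr F$-measurable sets according to which of them maximises $\lb e,Z\rb$. Apply \eqref{eq:square} to the indicator functions of these sets. We obtain $\E\exp(\frac{qt}2\max_e\lb e,Z\rb)\le c$. By monotone convergence, $\E\exp(\frac{qt}2|Z|)\le c$. Hence, with $c$ independent of $Y$ and $J$,
\[
\sum_{m\notin J}\sum_{j\in J}\lb CVk_m,e_j\rb^2=\E|Z|^2\le c.
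\]
Now average over all $J$. Each pair $(m,j)$ with $m\ne j$ occurs for a quarter of the sets $J$, and $\lb CVk_j,e_j\rb=0$ by antisymmetry. Thus $\sum_{m,j}\lb CVk_m,e_j\rb^2\le4c$. The left-hand side is the squared Hilbert-Schmidt norm of the compression of $CV$ to an operator from $Y$ to $VY$. Let $Y$ increase to a dense subspace of $H_\mu$. Then $VY$ increases to a dense subspace of $H$, and so $CV$ is Hilbert-Schmidt. The same is then true of $V^*(B-B^*)=-2(CV)^*$, which is $B-B^*$ viewed as an operator from $H$ to $H_\mu$.
\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $\L$ is self-adjoint or, more generally, that $C$ satisfies the hypotheses of Proposition \ref{prop:exist}. Then $\mathbb B_H$ is the smallest closed convex set $K'\subseteq E$ which can take its place in Theorem \ref{thm:speed}. To see this, let $f$ be the indicator function of $K=\{\|x\|\le\eps\}$ and let $h\in\Sigma$. Since $W(t)$ is bounded from $L^4$ to $L^2$, the limits in Lemma \ref{lem:optics} exist in $L^2$ for this $f$ too. Hence $T_hf$ is supported in $\ov{K+tK'}$. Its support contains $-tVh$ by Lemma \ref{lem:square}. Letting $\eps\downarrow0$ gives $-Vh\in K'$, and these vectors are dense in the unit sphere of $H$. In particular, the speed in the norm of $E$ is then exactly $\|i_H\|$.
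\end{remark}

\begin{example}\label{ex}
Let $E$ be the space of complex sequences with $\sum_nn^{-2}|x_n|^2<\infty$ and let $H=\ell^2$, both regarded as real spaces. Let $(Ax)_n=-\frac12(1+ic_n)x_n$ for a bounded real sequence $(c_n)$. Then $H_\mu=H$, and $C$ is multiplication by $(-ic_n)$. By Theorem \ref{thm:pq}, for $t>0$ the set of $(p,q)\in(1,\infty)^2$ for which $\cos(t\sqrt{-\L})$ is bounded from $L^p$ to $L^q$ is
\[
\begin{cases}
\{q\le2\le p\}&\text{if }(c_n)=0,\\
\{q\le2\le p\}\setminus\{(2,2)\}&\text{if }0<\sum_nc_n^2<\infty,\\
\emptyset&\text{if }\sum_nc_n^2=\infty.
\end{cases}
\]
In all three cases every $(f,0)$, with $f$ a bounded function of finitely many coordinates, is the initial value of an $L^2$-solution, by Proposition \ref{prop:exist} in finite dimensions. Theorem \ref{thm:speed} applies to all solutions, whether or not they depend on finitely many coordinates.
\end{example}

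\section{Appendix: the operator $G$}

The values of the form $\lb BVk,Vk\rb$ lie in the closed sector of half-angle $\omega=\arctan\|C\|<\pi/2$. Hence $G$ is sectorial of angle at most $\omega$, and $\Dom(G)$ is a core for $V$. We prove the two consequences used above; the first is also contained in \cite{MN09}.

\begin{lemma}\label{lem:form}
There is a constant $c$ such that $|Ve^{-sG}k|\le c|Vk|$ for all $s>0$ and $k\in\Dom(V)$. Moreover, $Ve^{-sG}k\to Vk$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Fix $\theta\in(\pi/2,\pi-\omega)$. For $\zeta\ne0$ with $|\arg\zeta|\le\theta$, put $m=\zeta(\zeta+G)^{-1}k-k$. Then $\zeta m+G(m+k)=0$, so
\[
\zeta|m|^2+\lb BVm,Vm\rb=-\lb BVk,Vm\rb.
\]
The two terms on the left make an angle of at most $\theta+\omega<\pi$. Hence $|Vm|\le c|Vk|$, and so $|V(\zeta+G)^{-1}k|\le c|Vk|/|\zeta|$. Inserting this in the Cauchy integral for $e^{-sG}$ proves the bound. The convergence is clear for $k\in\Dom(G)$, and follows in general by density.
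\end{proof}

\begin{lemma}\label{lem:entire}
The space $H_0$ of Section \ref{sec:pq} is a core for $V$.
\end{lemma}

\begin{proof}
Fix $\theta\in(\omega,\pi/2)$ and $\alpha>1$ with $\alpha\theta<\pi/2$. The operator $G^\alpha$ is sectorial of angle less than $\pi/2$ (see \cite[Chapter 3]{Haa}). Hence $(e^{-\eps G^\alpha})_{\eps\ge0}$ is a $C_0$-semigroup. It commutes with $G$ and preserves real vectors. The Cauchy integral over the rays $\arg\zeta=\pm\theta$ gives, for all $R,\eps>0$,
\[
\sum_{n\ge1}\frac{R^n}{n!}\|G^ne^{-\eps G^\alpha}\|\le c\int_0^\infty(e^{Rs}-1)\,e^{-\eps s^\alpha\cos\alpha\theta}\,\frac{{\rm d}s}s<\infty.
\]
Thus $e^{-\eps G^\alpha}$ maps real vectors into $H_0$. For $k\in\Dom(G)$ we have $e^{-\eps G^\alpha}k\to k$ as $\eps\downarrow0$ in the graph norm of $G$, and hence in that of $V$.
\end{proof}

\end{document}
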